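\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{a4}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\wh}{\widehat}

\title{Partial Euler products with a functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Euler product over all the primes extends to the complex plane with a
single pole and satisfies a functional equation. Its restrictions to the
familiar infinite sets of primes lose both properties. We consider whether
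any restriction to an infinite set with infinite complement can keep them,
and we show that the answer is affirmative. For every $0<\alpha<1$ we
construct a set of primes whose Euler product has order one, has its only
pole at $s=\alpha$, and satisfies a functional equation of Riemann's type
relating $s$ to $\alpha-s$. We also delete infinitely many Euler factors
from $\zeta(s)$ without creating poles or losing polynomial growth in
vertical strips. Both constructions use the recently proved zero-free
half-plane for Dirichlet $L$-functions. In the opposite direction,
$\zeta(s)$ is not the product of two non-trivial partial Euler products of
finite order with finitely many poles.
\end{abstract}

\section{Introduction}

Let $\cP$ be the set of rational primes and let $\cS$ be a subset of $\cP$.
Write $\langle\cS\rangle$ for the set of positive integers whose prime
factors all lie in $\cS$. The partial zeta function
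$$
\zeta_\cS(s)=\prod_{p\in\cS}\frac{1}{1-p^{-s}}
=\sum_{n\in\langle\cS\rangle}\frac1{n^s}
$$
is holomorphic for $\Re(s)>1$. If $\cS$ or its complement is finite, then
$\zeta_\cS$ obviously extends meromorphically to $\C$. We call $\cS$
\emph{proper} when both $\cS$ and $\cP\setminus\cS$ are infinite.

The first examples of proper sets suggest that the continuation is always
lost. If $\cS$ has a Dirichlet density and $\zeta_\cS$ is meromorphic at
$s=1$, then the density is the order of the pole, so it is $0$ or $1$. This
excludes every proper set defined by congruences or by splitting conditions.
For the primes at which a quadratic character takes a given sign,
N.~Kurokawa \cite{kurokawa} showed that the imaginary axis is a natural
boundary even if branch points are allowed. Further results of this kind are
described by Y.~Hashimoto in \cite{hashimoto}. Moreover, by Hamburger's
theorem \cite{hamburger}, no $\zeta_\cS$ of finite order with finitely many
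poles satisfies the functional equation of $\zeta(s)$ unless $\cS=\cP$.

The problem treated here is whether some proper set has a zeta function with
the three properties that Riemann established for $\zeta(s)$: continuation to
$\C$ with a single pole, finite order, and a functional equation with a Gamma
factor. As far as we know, no example had been given even with the first two.

The closest results concern the Helson zeta functions
$\prod_p(1-\chi(p)p^{-s})^{-1}$, where $|\chi(p)|=1$. Their zeros and poles
in a strip can be prescribed, by work of K.~Seip \cite{seip} and of
I.~Bochkov and R.~Romanov \cite{boro}; see \cite{bochkov} for finitely valued
$\chi$. J.~Andersson \cite{andersson} extended this to the whole plane, and he
attributes the first entire example to F.~Nazarov. These constructions
control the logarithmic derivative, which is linear in the primes, and they
give neither finite order in the plane nor a functional equation. For subsets
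of $\cP$, and assuming the Riemann hypothesis, F.~Broucke, G.~Debruyne and
Sz.~R\'ev\'esz \cite{bdr} selected sparse random sets whose zeta functions
extend to a half-plane beyond the pole.

We solve the problem affirmatively. Given $0<\alpha<1$, a large integer $l$
and a large real number $Q$, we find, inside any reduced residue class, a set
$\cS$ with $(1+o(1))\,x^\alpha/(\alpha\log x)$ elements up to $x$ such that
$(s-\alpha)\zeta_\cS(s)$ is entire of order one and
$$
Q^{s}\,\Gamma\Big(\frac{ls}{\alpha}\Big)\,\zeta_\cS(s)=
Q^{\alpha-s}\,\Gamma\Big(\frac{l(\alpha-s)}{\alpha}\Big)\,\zeta_\cS(\alpha-s)\,.
$$

The article is organized in the following way. Section~2 fixes the notation
and recalls what we need about primes. In Section~3 we replace a smooth
density by a set of primes. Each rounding error is passed on to larger primes,
as in the sigma-delta schemes of I.~Daubechies and R.~DeVore \cite{dd} and
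C.~S.~G\"unt\"urk \cite{gunturk}. Andersson's matching of moments in short
intervals serves the same purpose. We combine this with a random choice, in
the spirit of \cite{dmv} and \cite{bdr}. As a first approach, Theorem~\ref{first}
gives a proper set whose zeta function has finite order and one pole.
Theorem~\ref{rigid} shows that a set and its complement can never both behave
in this way.

The main results are in Section~5. There we correct the density by a Newton
iteration on shrinking half-planes, a device of Nash--Moser type
\cite{moser}. In Theorem~\ref{delete} we remove infinitely many Euler factors
from $\zeta(s)$ and keep its single pole and its polynomial growth in vertical
strips. In Theorem~\ref{main} we obtain the functional equation. These two
theorems use the zero-free half-plane proved in the recent preprint
\cite{qrh}, whereas those of Section~4 need only classical results.

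\section{Partial zeta functions}

We write $s=\sigma+it$ and $\cL(t)=\log(|t|+3)$. We fix $\alpha\in(0,1)$, an
auxiliary number $\beta\in[-2,0)$, and the set $\cA$ of primes in a reduced
residue class modulo some $q\geq1$. We put
$$
\eta=\frac{\alpha}{3000}\,,\qquad \sigma_0=\alpha-20\eta\,.
$$
Implied constants, and the meaning of ``large'', may depend on $\alpha$,
$\beta$ and $q$.

A \emph{measure} will be a real Radon measure on $[0,\infty)$. We identify a
locally integrable function $f$ with $f(u)\,du$, and $\delta_v$ is the unit
mass at $v$. Set
$$
\wh\mu(s)=\int e^{-su}\,d\mu(u)\,,\qquad
\|\mu\|_\sigma=\int e^{-\sigma u}\,d|\mu|(u)\,,\qquad \|\mu\|=\|\mu\|_0\,.
$$
The measures with $\|\mu\|_\sigma<\infty$ form a Banach algebra under
convolution, and $\exp$ and $\log$ of measures are understood in this algebra.
The restriction of a convolution to $[0,Y)$ depends only on the restrictions
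of its factors to $[0,Y)$. If the factors are concentrated on $[Y,\infty)$ and
$[Y',\infty)$, then the convolution is concentrated on $[Y+Y',\infty)$.

Our sets will imitate the density
$$
b(u)=\frac{e^{\alpha u}-e^{\beta u}}{u}\,,\qquad\text{for which}\qquad
\wh b(s)=\log\frac{s-\beta}{s-\alpha}\quad(\sigma>\alpha)\,.
$$
For $\cS\subseteq\cP$ we define
$$
\tau_\cS=\sum_{p\in\cS}\sum_{r\geq2}\frac1r\,\delta_{r\log p}\,,\qquad
\nu_\cS=\sum_{p\in\cS}\delta_{\log p}+\tau_\cS-b\,,
$$
so that
\begin{equation}\label{euler}
\exp\wh\nu_\cS(s)=\frac{s-\alpha}{s-\beta}\,\zeta_\cS(s)\qquad(\sigma>1)\,.
\end{equation}

The main theorem of \cite{qrh} states that no Dirichlet $L$-function vanishes
in the half-plane $\sigma>7/8$. By the partial fraction expansion of the
logarithmic derivative (see Chapter~5 of \cite{ik}), it follows that
$L'/L(s,\chi)\ll\cL(t)$ for the characters $\chi$ modulo $q$, when
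$\sigma\geq8/9$ and $|s-1|\geq1/10$. We apply Perron's formula, truncated at a
height between $y$ and $y+2$, and move the line of integration to $8/9$. This
gives
\begin{equation}\label{pnt}
\sum_{p\in\cA,\ p\leq y}p^{-it}\log p=\frac1{\varphi(q)}\int_1^y z^{-it}\,dz
+O\big(y^{9/10}\cL(t)\big)\,,
\end{equation}
uniformly for $y\geq2$ and $t\in\R$.

For a positive integer $j$ we divide $[j,j+1)$ into
$n_j=\lceil e^{150\eta j}\rceil$ half-open intervals of equal length, which we
call \emph{cells}. For a cell $I$, let $\cA_I=\{p\in\cA:\log p\in I\}$.

\begin{lema}\label{cells}
Let $j$ be large and let $I\subset[j,j+1)$ be a cell. Put $x=e^j$ and
$\ell=1/n_j$. Then $|\cA_I|\gg x\ell/j$ and, for all real $t$,
$$
\frac1{|\cA_I|}\sum_{p\in\cA_I}p^{-it}=\frac1\ell\int_Ie^{-itu}\,du
+O\big(\ell\,\cL(t)\big)\,.
$$
\end{lema}

\noindent{\bf Proof.} Let $v$ be the left endpoint of $I$. On $I$ we have
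$u=v+O(\ell)$ and $e^u=e^v(1+O(\ell))$. Since $\ell\asymp x^{-\alpha/20}$, we
also have $x^{9/10}\ll x\ell^2$. Hence (\ref{pnt}) yields
$$
v\sum_{p\in\cA_I}p^{-it}=\frac{e^v}{\varphi(q)}\int_Ie^{-itu}\,du
+O\big(x\ell^2\cL(t)\big)\,.
$$
The case $t=0$ gives the first assertion, and dividing by that case gives the
second. \hfill$\Box$

\begin{rem}\label{classical}
The lower bound for $|\cA_I|$ does not need \cite{qrh}. It follows from the
classical prime number theorem for a fixed progression in intervals of length
at least $x^{19/20}$ (see Chapter~IX of \cite{prachar}).
\end{rem}

\section{Rounding a density to a set of primes}

For a positive integer $j$ we put
$$
m_j=\lceil e^{\eta j}\rceil\,,\qquad h_j=e^{-4\eta j}\,.
$$
We first construct a kernel that moves mass slightly to the right and
preserves many of its moments. Filters of this kind with bounded norm appear
in \cite{gunturk}.

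\begin{lema}\label{kernel}
There is a smooth real function $\kappa_j$, supported in
$[h_j,16e^{-2\eta j}]$, such that $\|\kappa_j\|\leq4$,
$\|\kappa_j^{(r)}\|\ll_r h_j^{-r}$ for every $r\geq1$, and
$\int g\,\kappa_j\,du=g(0)$ for every polynomial $g$ of degree at most $m_j$.
\end{lema}

\noindent{\bf Proof.} Write $m=m_j$ and $h=h_j$. By the extremal property of
the Chebyshev polynomial $T_m$, a real polynomial $g$ of degree at most $m$
satisfies
$$
|g(0)|\leq T_m(1+2/m^2)\max_{[1,1+m^2]}|g|\,.
$$
Since $1+2/m^2\leq\cosh(2/m)$, the factor on the right is at most
$\cosh2<4$. By the Hahn--Banach theorem there is a measure $\mu$ on
$[1,1+m^2]$ with $\|\mu\|\leq4$ and $\int g\,d\mu=g(0)$ for all such $g$. Fix
a smooth probability density $\psi$ supported in $[1,2]$. The function
$$
\kappa_j(u)=\int\frac1{hv}\,\psi\Big(\frac u{hv}\Big)\,d\mu(v)
$$
is supported in $[h,4m^2h]$ and has the required properties. \hfill$\Box$

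\vskip 0.2cm

We set $D_j=\delta_0-\kappa_j$. We also fix a smooth non-decreasing function
$w$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with
$|w^{(r)}|\leq C^{r+1}r!^2$ for all $r$ and some constant $C$. A normalized
primitive of $\exp(-1/(u(1-u)))$ will do.

\begin{lema}\label{small}
Let $Y$ be a large integer, $m=m_Y$ and $Y'\leq2Y-1$. Let $\mu_j$, for
$Y\leq j\leq2Y$, be measures with $\sum_j|\mu_j|([0,2Y])\leq e^{3Y}$. Then the
measure
$$
H=\big(1-w(u-Y')\big)\sum_jD_j*\mu_j
$$
satisfies $|\wh H(s)|\leq e^{-m}$ for $|s|\leq\sqrt m$.
\end{lema}

\noindent{\bf Proof.} The function $g(u)=(1-w(u-Y'))e^{-su}$ vanishes for
$u\geq2Y$. By Leibniz's rule,
$|g^{(m)}(u)|\ll e^{2Y\sqrt m}(Cm^2+\sqrt m)^m$ for $u\geq0$. We have
$$
\wh H(s)=\sum_j\int_{[0,2Y]}\Big(g(v)-\int g(v+u)\kappa_j(u)\,du\Big)\,d\mu_j(v)\,.
$$
By Taylor's formula and Lemma~\ref{kernel}, the integrand has modulus at most
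$4(16e^{-2\eta Y})^m\sup_{u\geq0}|g^{(m)}(u)|/m!$. Since $m!\geq(m/e)^m$ and
$m\leq2e^{\eta Y}$, we obtain
$$
|\wh H(s)|\ll e^{3Y+2Y\sqrt m}\,(C'e^{-\eta Y})^m
$$
with $C'$ constant. The lemma follows for large $Y$. \hfill$\Box$

\vskip 0.2cm

Let $j_0$ be a large integer, to be fixed in the next proof. We call a real
function $c\in C^1(\R)$ \emph{admissible} if it vanishes on $(-\infty,j_0]$
and
$$
|c(u)|+|c'(u)|\leq e^{(\alpha-\eta)u}\quad\text{for all }u\,.
$$

\begin{prop}\label{round}
To every admissible $c$ one can attach a set $\cS\subset\cA$ and measures
$\rho_j$ concentrated on $[j,j+1)$, for $j\geq j_0$, such that
\begin{equation}\label{decomp}
\nu_\cS=-b\,1_{[0,j_0)}+c+\sum_{j\geq j_0}D_j*\rho_j+\tau_\cS\,,
\end{equation}
and the following properties hold, with constants independent of $c$.
\begin{itemize}
\item[(i)] One has $\|\rho_j\|\ll e^{\alpha j}$ and
$|\{p\in\cS:p<e^{j+1}\}|\ll e^{\alpha j}$. Moreover,
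\begin{equation}\label{count}
|\{p\in\cS:p\leq y\}|\sim\frac{y^\alpha}{\alpha\log y}\qquad(y\to\infty)\,.
\end{equation}
\item[(ii)] The measure $\rho_j$ and the set $\{p\in\cS:p<e^{j+1}\}$ depend
only on the restriction of $c$ to $[0,j+1)$.
\item[(iii)] For $0\leq\sigma\leq1$ one has
$|\wh\rho_j(s)|\ll e^{(\alpha-25\eta-\sigma)j}\cL(t)^{1/2}$.
\end{itemize}
\end{prop}

\noindent{\bf Proof.} We treat the cells of $[j_0,\infty)$ from left to right.
Let $I\subset[j,j+1)$ be the current cell, and put $x=e^j$ and $\ell=1/n_j$.
On $I$ we define
$$
f=b+c-\sum_{i\geq j_0}\kappa_i*\rho_i\,.
$$
For large $j_0$ the support of $\kappa_i$ lies in $[1/n_i,1]$. So this
definition involves only earlier cells, and only the indices $i=j-1$ and
$i=j$. We put $\lfloor\int_If\rfloor$ elements of $\cA_I$ into $\cS$, and we
define $\rho_j$ on $I$ as $\sum_{p\in\cS}\delta_{\log p}-f$.

We show by induction that $b/2\leq f\leq2b$, whichever primes are chosen.
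Suppose that this holds on the earlier cells $I'\subset[i,i+1)$. Then
$$
|\rho_i(I')|\leq1\,,\qquad |\rho_i|(I')\leq4\int_{I'}b\ll e^{\alpha i}/n_i\,.
$$
Comparing $\kappa_i(u-v)$ with its value at the left endpoint of $I'$, we see
that the contribution of $I'$ to $\kappa_i*\rho_i(u)$ has modulus at most
$$
\sup|\kappa_i|+|\rho_i|(I')\int_{I'}|\kappa_i'(u-v)|\,dv\,.
$$
We sum over $I'$ and use $\sup|\kappa_i|\leq\|\kappa_i'\|\ll1/h_i$. This gives,
on $I$,
\begin{equation}\label{load}
\Big|\sum_i\kappa_i*\rho_i\Big|\ll\frac{n_j}{h_j}+\frac{x^\alpha}{n_jh_j}
\ll x^{\alpha-146\eta}\,.
\end{equation}
As $b\asymp x^\alpha/j$ and $c\ll x^{\alpha-\eta}$, we get $b/2\leq f\leq2b$
on $I$ if $j_0$ is large. In particular $\int_If\ll x^\alpha\ell/j$, so by
Lemma~\ref{cells} the set $\cA_I$ has enough elements.

Summing the definitions of the $\rho_j$ gives (\ref{decomp}). Part (i)
follows because $f=(1+o(1))b$ and each cell receives $\int_If+O(1)$ primes.

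It remains to specify the choices. Suppose that they have been made on
$[j_0,j)$. In the successive cells of $[j,j+1)$, choose the subset of $\cA_I$
of the required size uniformly at random. Let
$X_I(t)=\int_Ie^{-itu}\,d\rho_j$, so that $X_I(t)\ll x^\alpha\ell$. Since
$b',c'\ll x^\alpha$, it follows from (\ref{load}) that $f$ differs from its
mean on $I$ by $O(x^{\alpha-146\eta})$. By Lemma~\ref{cells}, the expectation
of $X_I(t)$ conditioned on the earlier choices is
$$
\ll1+x^\alpha\ell^2\cL(t)+\ell\,x^{\alpha-146\eta}\,.
$$
The sum of these conditional expectations over the $n_j$ cells is therefore
$O(x^{\alpha-146\eta}\cL(t))$.

Now take $t=r/x$ with $r\in\Z$, and apply Azuma's inequality to the real and
imaginary parts. For a suitable constant $C$, the probability that
$\wh\rho_j(it)=\sum_IX_I(t)$ differs from that sum by more than
$Cx^\alpha\sqrt{\ell\log(|r|+3)}$ is at most $4(|r|+3)^{-4}$. These
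probabilities add up to less than $1$, so some outcome avoids all the events.
We take the first such outcome in lexicographic order, which ensures (ii).

The derivative of $\wh\rho_j(it)$ is $O(jx^\alpha)$, and
$\log(|r|+3)\ll j\,\cL(r/x)$. Hence
$$
\wh\rho_j(it)\ll x^{\alpha-50\eta}\cL(t)\quad\text{for all real }t\,.
$$
The function $e^{js}\wh\rho_j(s)/\log(s+3)$ is bounded and holomorphic for
$\sigma\geq0$. By the maximum principle,
$\wh\rho_j(s)\ll x^{\alpha-50\eta-\sigma}\cL(t)$ for $0\leq\sigma\leq1$. The
geometric mean of this bound and the trivial bound $O(x^{\alpha-\sigma})$ is
(iii). \hfill$\Box$

\vskip 0.2cm

By (\ref{count}), all these sets are proper. Notice that (\ref{decomp}), (i)
and (ii) also hold if we simply take the smallest primes of each $\cA_I$. By
Remark~\ref{classical}, that version does not depend on \cite{qrh}.

\section{First approach: continuation of finite order}

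By Lemma~\ref{small}, the transform of $\sum D_j*\rho_j$ is entire. Its
exponential, however, need not have finite order. We therefore replace each
factor $e^z$ by $(1+z/K)^K$ with $K$ large, and let later primes absorb the
difference.

\begin{teo}\label{first}
There is a set $\cS\subset\cA$ satisfying (\ref{count}) such that
$(s-\alpha)\zeta_\cS(s)$ is an entire function of finite order.
\end{teo}

\noindent{\bf Proof.} Let $j_1>j_0$ be large. We construct an admissible $c$
vanishing on $[0,j_1]$, and we use only (\ref{decomp}), (i) and (ii) of
Proposition~\ref{round}. The compactly supported measure
$$
X=-b\,1_{[0,j_0)}+\sum_{j_0\leq j<j_1}D_j*\rho_j+\tau_\cS1_{[0,j_1)}
$$
is the same for all such $c$. Let $K_0$ be a large integer. Let $E_0$ be the
measure equal to $K_0(\exp(X/K_0)-\delta_0)$ on $[0,j_1)$ and to $X$ on
$[j_1,\infty)$. For $j\geq j_1$ put $K_j=\lceil e^{3j}\rceil$. Whenever $E_j$
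has been defined, we write
$$
\Delta_j=E_j-K_j\log(\delta_0+E_j/K_j)\,.
$$
If $\|E_j\|\leq K_j/2$, then $\|\Delta_j\|\leq\|E_j\|^2/K_j$. Since
$\|E_0\|\leq3\|X\|$ for large $K_0$, we may assume that $\|\Delta_0\|\leq1$.
By construction, $E_0-\Delta_0=X-\Delta_01_{[j_1,\infty)}$.

For $j=j_1,j_1+1,\dots$ we define in turn
$$
\mu_j=\Big(\tau_\cS+\Delta_0+\sum_{j_1\leq i<j}\Delta_i\Big)1_{[j,j+1)}\,,
$$
we add $-\kappa_j*\mu_j$ to $c$, and we put $E_j=D_j*(\rho_j+\mu_j)$. This is
consistent, because $\mu_j$ depends only on $c$ on $[0,j)$, while
$\kappa_j*\mu_j$ is supported in $[j,j+2]$. If $j_1$ is large, induction gives
$$
\|\mu_j\|\ll je^{\alpha j/2}\,,\qquad \|E_j\|\leq e^j\,,\qquad
\|\Delta_j\|\leq e^{-j}\,.
$$
Also, $\kappa_j*\mu_j$ and its derivative are $O(je^{(\alpha/2+8\eta)j})$, so
$c$ remains admissible at every step.

For $j\geq j_1$ the measure $\Delta_j$ is concentrated on $[2j,\infty)$.
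Hence
$$
\sum_{j\geq j_1}\mu_j=(\tau_\cS+\Delta_0)1_{[j_1,\infty)}+\sum_{j\geq j_1}\Delta_j\,.
$$
Substituting $c=\sum(D_j*\mu_j-\mu_j)$ in (\ref{decomp}), we find that
$\nu_\cS=\sum(E_j-\Delta_j)$, where $j=0$ or $j\geq j_1$. By (\ref{euler}),
$$
\frac{s-\alpha}{s-\beta}\,\zeta_\cS(s)=\prod_j\Big(1+\frac{\wh E_j(s)}{K_j}\Big)^{K_j}
\qquad(\sigma>1)\,.
$$
Lemma~\ref{small}, with $Y=j$ and $Y'=j+2$, shows that
$|\wh E_j(s)|\leq e^{-m_j}$ as soon as $j\geq j_1$ and $m_j\geq|s|^2$. Thus
the product converges locally uniformly in $\C$, and these factors have a
bounded product. For large $|s|$, the other factors have
$j\leq2\eta^{-1}\log|s|$, and each has modulus at most
$\exp(O(K_j(j+1)|s|))$. Therefore the order is at most $1+6/\eta$.
\hfill$\Box$

\vskip 0.2cm

For this set, $\zeta_{\cP\setminus\cS}=\zeta/\zeta_\cS$ is meromorphic as well.
The next result shows that it must have infinitely many poles.

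\begin{teo}\label{rigid}
Let $\cP$ be the disjoint union of two non-empty sets $\cS_1$ and $\cS_2$.
Then $\zeta_{\cS_1}$ and $\zeta_{\cS_2}$ cannot both be quotients of an entire
function of finite order by a polynomial.
\end{teo}

\noindent{\bf Proof.} Suppose that they are, and put $F_i=\zeta_{\cS_i}$. In
this proof the implied constants may depend on $F_1$ and $F_2$. Since
$F_1F_2=\zeta$, Hadamard's theorem gives
$$
F_i(s)=R_i(s)\,e^{P_i(s)}\prod_{z\in Z_i}\Big(1-\frac sz\Big)e^{s/z}
\prod_{n\in\cN_i}\Big(1+\frac s{2n}\Big)e^{-s/2n}\,.
$$
Here $R_i$ is rational, $P_i$ is a polynomial, $Z_i$ is a part of the multiset
of non-trivial zeros of $\zeta$, and $\cN_1,\cN_2$ are disjoint sets of
positive integers. As $s\to+\infty$ along the real axis, $F_i'/F_i$ is bounded
and the logarithmic derivatives of the two products are $o(s)$. Hence
$\deg P_i\leq1$.

Fix $A\geq3$ larger than the moduli of the zeros and poles of $R_1$ and $R_2$.
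We compare each factor at $s=-A+it$ with the same factor at $s'=A+2+it$. The
modulus of the ratio is bounded for $R_ie^{P_i}$, is at most $1$ for each
$z\in Z_i$, and is at most $e^{(A+1)/n}$ for each $n\in\cN_i$. For
$n>|t|+A+2$, the logarithm of this last ratio is $O((|t|+1)/n^2)$. As $F_i(s')$
is bounded, we obtain
$$
F_i(-A+it)\ll\exp\Big((A+1)\sum_{n\in\cN_i,\ n\leq|t|}\frac1n\Big)\,.
$$
By the Phragm\'en--Lindel\"of principle, $F_i$ grows at most polynomially in
the strip $-A\leq\sigma\leq2$.

Let $T$ be large. For one of the two indices, which we now call $i$, we have
$\sum_{n\in\cN_i,\,n\leq T}1/n\leq(\log T+1)/2$. Consequently
\begin{equation}\label{half}
F_i(-A+it)\ll T^{(A+1)/2}(1+|t|/T)^{A+1}\,.
\end{equation}
Let $n\asymp T$ be a power of the least prime of $\cS_i$. Fix a smooth
function $g$ supported in $(-1/2,1/2)$ with $g(0)=1$ and $\int g=0$, and put
$G(z)=\int g(v)e^{zv}\,dv$. Then
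$$
1=\sum_{r\in\langle\cS_i\rangle}g\big(n\log(r/n)\big)
=\frac1{2\pi i}\int_{\sigma=2}F_i(s)\,n^{s-1}G(s/n)\,ds\,.
$$
We move the line to $\sigma=-A$. The finitely many poles lie in $\sigma\leq1$,
and $G(s/n)\ll1/n$ for bounded $s$, so the residues are $O(T^{-1/2})$. By
(\ref{half}) and the rapid decay of $G$ on vertical lines, the new integral is
$O(T^{(1-A)/2})$. This is a contradiction for large $T$. \hfill$\Box$

\section{Polynomial growth and functional equations}

The proof of Theorem~\ref{first} gives no polynomial bound in vertical strips.
To get one, we correct the density on intervals whose lengths grow
geometrically. The construction includes free measures $V_n$, which will later
serve to impose the functional equation.

Fix a sign $\varepsilon\in\{1,-1\}$ and a large integer $Y_0>j_0$. For
$n\geq0$ put
$$
Y_{n+1}=\lfloor3Y_n/2\rfloor\,,\qquad\sigma_{n+1}=\sigma_n+Y_n^{-1/4}\,,\qquad
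w_n(u)=w(u-Y_n)\,.
$$
We take $Y_0$ so large that $\sum1/Y_n\leq1$ and $\sigma_n\leq\alpha-10\eta$
for all $n$.

Set $M_{-1}=0$. At step $n$, suppose that we have a measure $M_{n-1}$ and
functions $c_0,\dots,c_{n-1}$ whose sum is admissible. We apply
Proposition~\ref{round} to this sum. Let $\cS_n$ consist of the selected primes
below $e^{Y_n}$, and define
$$
\begin{array}{l}
\displaystyle\nu_n=-b\,1_{[0,j_0)}+\sum_{i<n}c_i+\sum_{j_0\leq j<Y_n}D_j*\rho_j+\tau_{\cS_n}\,,\\[14pt]
N_n=\exp(\varepsilon\nu_n)\,,\qquad H_n=(1-w_n)(N_n-M_{n-1})\,.
\end{array}
$$
Next we choose any measure $V_n$ such that
\begin{equation}\label{free}
V_n\text{ is concentrated on }[Y_n,\infty)\quad\text{and}\quad
\|V_n\|_{\sigma_0}\leq2^{-n-1}\,.
\end{equation}
We complete the step by setting
$$
M_n=M_{n-1}+H_n+V_n\,,\qquad R_n=M_n-N_n\,,\qquad
c_n=\varepsilon\,\kappa_{Y_n}*\exp(-\varepsilon\nu_n)*R_n\,.
$$
Since $H_i$ is supported in $[0,Y_i+1]$, we have
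\begin{equation}\label{rest}
R_n=V_n+w_n\sum_{i<n}V_i-w_nN_n\,.
\end{equation}
Thus $R_n$ is concentrated on $[Y_n,\infty)$, and the smooth function $c_n$
vanishes on $[0,Y_n]$. By part (ii) of Proposition~\ref{round}, later steps
change neither $\cS_n$ nor the $\rho_j$ with $j<Y_n$. By induction, all the
measures just defined have finite norm $\|\cdot\|_{\sigma_0}$.

\begin{prop}\label{newton}
If $Y_0$ is large, then the construction can be continued indefinitely,
whatever measures satisfying (\ref{free}) are chosen, and $c=\sum c_n$ is
admissible. Let $\cS$ be the set attached to $c$, and let
$N=\exp(\varepsilon\nu_\cS)$. Then:
\begin{itemize}
\item[(i)] one has $\|M_n\|_1\ll1$ and $\|M_n-N\|_2\to0$;
\item[(ii)] as soon as $V_0,\dots,V_n$ have been chosen, the measure $H_{n+1}$
is supported in $[0,2Y_n]$ and satisfies, with $m=m_{Y_n}$,
$$
\|H_{n+1}\|\leq e^{3Y_n}\,,\qquad|\wh H_{n+1}(s)|\leq e^{-m}\quad\text{for }|s|\leq\sqrt m\,;
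$$
\item[(iii)] the function $(s-\alpha)\zeta_\cS(s)$ is holomorphic and non-zero
for $\sigma>\alpha-10\eta$.
\end{itemize}
\end{prop}

\noindent{\bf Proof.} The constants in this proof do not depend on $Y_0$, on
$n$ or on the $V_i$. We prove by induction that
\begin{equation}\label{induction}
|\wh c_n(\sigma_{n+1}+it)|\leq Y_n^{-1}(1+h_{Y_n}|t|)^{-3}\qquad(t\in\R)\,.
\end{equation}

Assume this for the indices $i<n$. By Laplace inversion, for $u\geq Y_i$,
$$
|c_i(u)|+|c_i'(u)|\ll Y_i^{-1}h_{Y_i}^{-2}e^{\sigma_{i+1}u}
\leq Y_i^{-1}e^{(\alpha-2\eta)u}\,.
$$
So $\sum_{i<n}c_i$ is admissible if $Y_0$ is large. By the maximum principle,
$|\wh c_i(s)|\leq1/Y_i$ for $\sigma\geq\sigma_{i+1}$. Part (i) of
Proposition~\ref{round} gives $\|\tau_{\cS_n}\|_{\sigma_0}\ll1$, because
$2\sigma_0>\alpha$. Using also parts (i) and (iii) of that proposition for the
terms $D_j*\rho_j$, we find a constant $A$ such that
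\begin{equation}\label{bound}
\|\nu_n\|_1\leq A\,,\qquad
|\wh\nu_n(s)|\leq A\,\cL(t)^{1/2}\quad\text{for }\sigma_n\leq\sigma\leq1\,.
\end{equation}

Write $Y=Y_n$, $h=h_Y$, $d=Y^{-1/4}$ and $s=\sigma_{n+1}+it$. By (\ref{free}),
the first two terms in (\ref{rest}) contribute at most $e^{-dY}$ to
$|\wh R_n(s)|$. For the third term we use
$$
\wh{w_nN_n}(s)=\frac1{2\pi i}\int_{\Re z=d}\wh w_n(z)\,\wh N_n(s-z)\,dz\,,
$$
where
$$
\wh w_n(z)=e^{-Yz}\,\wh{w'}(z)/z\ll d^{-1}e^{-dY}(1+|\Im z|)^{-3}\,.
$$
The function $\cL^{1/2}$ is subadditive, and
$\exp(2A\cL(v)^{1/2})\ll1+|v|$. Hence (\ref{bound}) implies that
$$
\wh R_n(s)\ll d^{-1}e^{-dY}\exp\big(A\cL(t)^{1/2}\big)\,.
$$
By Lemma~\ref{kernel} we have $\wh\kappa_Y(s)\ll(1+h|t|)^{-4}$. Moreover,
$\cL(t)\leq Y+\cL(ht)$. Therefore
\begin{align*}
\wh c_n(s)&\ll d^{-1}e^{-dY}\exp\big(2A\cL(t)^{1/2}\big)(1+h|t|)^{-4}\\
&\ll Y^{1/4}\exp\big(2AY^{1/2}-Y^{3/4}\big)(1+h|t|)^{-3}\,.
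\end{align*}
For large $Y_0$ this proves (\ref{induction}). It also follows that $c$ is
admissible.

By (\ref{rest}) and (\ref{bound}), the norms $\|N_n\|_1$, $\|R_n\|_1$ and
$\|M_n\|_1$ are bounded, and $\|N\|_1$ is finite for the same reason. By
(\ref{decomp}) we have $\nu_\cS=\nu_n$ on $[0,Y_n)$, so $N=N_n=M_n$ there.
Thus $\|M_n-N\|_2\ll e^{-Y_n}$, which proves (i).

For (ii), observe that
$$
\nu_{n+1}-\nu_n=c_n+\sum_{Y_n\leq j<Y_{n+1}}D_j*\rho_j+(\tau_{\cS_{n+1}}-\tau_{\cS_n})
$$
is concentrated on $[Y_n,\infty)$, and that its last term is concentrated on
$[2Y_n,\infty)$. So on $[0,2Y_n)$ the new prime powers do not appear, and
neither do the terms of degree at least two of the exponential. On that
interval, the definition of $c_n$ gives
$$
N_{n+1}=N_n+\kappa_{Y_n}*R_n+\varepsilon\sum_{Y_n\leq j<Y_{n+1}}D_j*\rho_j*N_n\,,
$$
that is,
$$
N_{n+1}-M_n=-D_{Y_n}*R_n+\varepsilon\sum_{Y_n\leq j<Y_{n+1}}D_j*(\rho_j*N_n)\,.
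$$
We have $\|R_n\|_1+\sum_j\|\rho_j*N_n\|_1\ll1$, so these measures have total
variation $O(e^{2Y_n})$ on $[0,2Y_n]$. Now (ii) follows from
Lemma~\ref{small} with $Y=Y_n$ and $Y'=Y_{n+1}$.

Finally, the estimates that led to (\ref{bound}) show that the transform of
(\ref{decomp}), taken term by term, converges locally uniformly for
$\sigma>\alpha-10\eta$. By (\ref{euler}), this proves (iii). \hfill$\Box$

\vskip 0.2cm

We now apply the proposition with each of the two signs.

\subsection{Deleting infinitely many Euler factors}

\begin{teo}\label{delete}
There are a set $\cS\subset\cA$ satisfying (\ref{count}) and a constant $C$
such that $\zeta_{\cP\setminus\cS}(s)$ is holomorphic in $\C$ except for a
simple pole at $s=1$, and
$$
|(s-1)\,\zeta_{\cP\setminus\cS}(s)|\leq(|s|+2)^{C(1+|\sigma|)}\qquad(s\in\C)\,.
$$
\end{teo}

\noindent{\bf Proof.} We take $\varepsilon=-1$, $\beta=-2$ and $V_n=0$ for all
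$n$, and we fix $Y_0$. Then $M_n=H_0+\dots+H_n$ is supported in $[0,Y_n+1]$.
By part (ii) of Proposition~\ref{newton}, the series $G(s)=\sum\wh H_n(s)$
defines an entire function. By part (i), it equals $\wh N(s)$ for
$\sigma\geq2$.

Given $s$, let $n\geq0$ be the least index with $m_{Y_n}\geq|s|^2$. Then
$Y_n\ll\log(|s|+2)$ and $G(s)=\wh M_n(s)+O(1)$. Since $\|M_n\|_1\ll1$, we get
$$
G(s)\ll e^{(Y_n+1)(1+|\sigma|)}\leq(|s|+2)^{C'(1+|\sigma|)}
$$
for some constant $C'$. By (\ref{euler}),
$$
\zeta_{\cP\setminus\cS}(s)=\frac{\zeta(s)}{s+2}\,(s-\alpha)\,G(s)\,.
$$
We have $\zeta(-2)=0$ and $G(1)\neq0$. The theorem follows from the usual
bounds for $\zeta(s)$. \hfill$\Box$

\subsection{The functional equation}

In this subsection $l\geq10^5/\alpha$ is an integer, and
$$
\lambda=l/\alpha\,,\qquad\beta=-1/\lambda\,,\qquad k=l+4\,,\qquad
a=k-2-\lambda\sigma_0=l/150+2\,.
$$
Let $Q\geq1$. Implied constants may depend on $l$, but not on $Q$. Put
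$r(u)=(e^u/Q)^{1/\lambda}$. For a measure $\mu$ with $\|\mu\|_2<\infty$ we
define
$$
\theta_\mu(y)=\int r(u)^2e^{-y\,r(u)}\,d\mu(u)\qquad(y>0)\,,
$$
and we call $\mu$ \emph{self-dual} if $\theta_\mu(1/y)=y^k\theta_\mu(y)$ for
all $y>0$. For fixed $y$ and $Q$, the map $\mu\mapsto\theta_\mu(y)$ is
continuous for $\|\cdot\|_2$. Hence the self-dual measures form a closed
subspace.

We shall use the Bessel kernel
$$
\cJ(z)=\sum_{i\geq0}\frac{(k-1)!\,(-z)^i}{i!\,(i+k-1)!}
=(k-1)!\,z^{-(k-1)/2}J_{k-1}(2\sqrt z)\,,
$$
which satisfies $\cJ(z)\ll\min(1,z^{1/4-k/2})$ for $z>0$. For a compactly
supported measure $H$ we put
$$
\Phi_H(z)=\int\cJ(ze^{v/\lambda})\,e^{2v/\lambda}\,dH(v)\,.
$$

We also need Nazarov's uncertainty inequality \cite{nazarov}. It states that
there is an absolute constant $C$ such that, for $f\in L^2(\R)$ and sets
$E,E'$ of finite measure,
$$
\int_\R|f|^2\leq Ce^{C|E||E'|}\Big(\int_{\R\setminus E}|f|^2+\int_{\R\setminus E'}|\cF f|^2\Big)\,,
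$$
where $\cF$ is the Fourier transform with kernel $e^{-2\pi ix\xi}$. The use of
such an inequality to prescribe a function and its transform on bounded sets
goes back to W.~Amrein and A.~Berthier \cite{ab}.

\begin{lema}\label{dual}
Let $H$ be a compactly supported measure and let $Y\geq0$. There is a measure
$V$ concentrated on $[Y,\infty)$ such that $H+V$ is self-dual and
$$
\|V\|_{\sigma_0}\ll Q^{-\alpha/2}\Big(\int_0^\infty|\Phi_H(z)|\,z^{a-1}dz
+\exp(C_1e^{Y/\lambda})\max_{0\leq z\leq e^{Y/\lambda}}|\Phi_H(z)|\Big)\,,
$$
where $C_1$ is a constant.
\end{lema}

\noindent{\bf Proof.} The integral converges, because $0<a<k/2-1/4$. We work
in $\R^{2k}$ with the radial variable $r=\pi|x|^2$, for which Lebesgue measure
becomes $r^{k-1}dr/(k-1)!$. To a measure $\mu$ we attach the radial measure
$\mu^\sharp$ that spreads the mass $r(u)^2d\mu(u)$ uniformly over the sphere
$\pi|x|^2=r(u)$. Then
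$$
\theta_\mu(y)=\int e^{-\pi y|x|^2}\,d\mu^\sharp(x)\,.
$$
The Fourier transform $\phi=\cF H^\sharp$ is a bounded real radial function.
By the formula for the Fourier transform of a sphere,
$$
\phi=Q^{-2/\lambda}\,\Phi_H(rQ^{-1/\lambda})\,.
$$

Let $\varrho=r(Y)$, and let $B$ be the ball $\pi|x|^2<\varrho$. For
$f\in L^2(B)$ we apply Nazarov's inequality in the first coordinate, with
$E=E'=[-\sqrt\varrho,\sqrt\varrho]$. Integrating over the other coordinates
and using Plancherel's theorem, we obtain
$$
\int_B|f|^2\leq Ce^{4C\varrho}\int_{\R^{2k}\setminus B}|\cF f|^2\,.
$$
So the operator $T=1_B\cF$, acting on the real radial functions of $L^2(B)$,
satisfies $\|T\|^2\leq1-C^{-1}e^{-4C\varrho}$. Therefore $1+T$ has an inverse
of norm $O(e^{4C\varrho})$. Put
$$
f=(1+T)^{-1}(\phi1_B)\,,\qquad g=f+\cF f\,.
$$
Then $\cF g=g$, we have $g=\phi$ on $B$, and
$\|g\|_{L^2}\ll e^{4C\varrho}\varrho^{k/2}\sup_B|\phi|$.

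We define $V$ by $V^\sharp=(\phi-g)\,dx$. It is concentrated on $[Y,\infty)$.
The tempered distribution $H^\sharp+\phi-g$ is invariant under $\cF$, and
$\cF$ sends $e^{-\pi y|x|^2}$ to $y^{-k}e^{-\pi|x|^2/y}$. This gives the
required relation for $\theta_{H+V}$.

It remains to estimate the norm. Since $e^u=Qr^\lambda$, we have
$$
\|V\|_{\sigma_0}\ll Q^{-\sigma_0}\int_\varrho^\infty(|\phi|+|g|)\,r^{a-1}dr\,.
$$
After a change of variable, the contribution of $\phi$ is at most
$Q^{\alpha-2\sigma_0}\int_0^\infty|\Phi_H(z)|z^{a-1}dz$. By the Cauchy--Schwarz
inequality, that of $g$ is
$$
\ll Q^{-\sigma_0}\|g\|_{L^2}\,\varrho^{a-k/2}
\ll Q^{-\sigma_0}e^{4C\varrho}\varrho^a\sup_B|\phi|\,.
$$
The lemma follows because $\varrho^a\ll e^\varrho$,
$\varrho\leq e^{Y/\lambda}$ and $\sigma_0\geq2\sigma_0-\alpha\geq\alpha/2$.
\hfill$\Box$

\vskip 0.2cm

For the measures produced by our construction, this bound is very small.

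\begin{lema}\label{tiny}
Let $Y$ be a large integer, $m=m_Y$ and $0\leq Y'\leq2Y$. Let $H$ be a measure
supported in $[0,2Y]$, with $\|H\|\leq e^{3Y}$ and $|\wh H(s)|\leq e^{-m}$ for
$|s|\leq\sqrt m$. Then there is a measure $V$ concentrated on $[Y',\infty)$
such that $H+V$ is self-dual and $\|V\|_{\sigma_0}\leq e^{-Y}$. The threshold
for $Y$ does not depend on $Q$.
\end{lema}

\noindent{\bf Proof.} Since $\eta\lambda\geq8$, we have
$e^{2Y/\lambda}\leq m^{1/4}$. Let $0\leq z\leq\sqrt m$. The series for $\cJ$
gives
$$
|\Phi_H(z)|\leq\sum_{i\geq0}\frac{z^i}{i!^2}\,\Big|\wh H\Big(-\frac{i+2}\lambda\Big)\Big|\,.
$$
The terms with $i\leq\sqrt m$ add up to at most $e^{\sqrt m-m}$. For
$i>\sqrt m$ we use the trivial bound $e^{3Y}m^{(i+2)/4}$ for the transform.
The term is then at most $e^{3Y}m^{1/2}(e^2m^{-1/4})^i$. Hence, for large $Y$,
$$
|\Phi_H(z)|\leq e^{-\sqrt m}\qquad(0\leq z\leq\sqrt m)\,.
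$$
For $z\geq\sqrt m$ we have $\Phi_H(z)\ll e^{3Y}m^{1/2}z^{1/4-k/2}$. As
$a-k/2\leq-l/3$, Lemma~\ref{dual}, applied with $Y'$, gives
$$
\|V\|_{\sigma_0}\ll m^{a/2}e^{-\sqrt m}+e^{3Y}m^{1-l/6}+\exp(C_1m^{1/4}-\sqrt m)\,.
$$
Since $\eta l\geq33$, the right-hand side is $O(e^{-2Y})$. \hfill$\Box$

\vskip 0.2cm

We can now prove the main theorem.

\begin{teo}\label{main}
Let $0<\alpha<1$, let $\cA$ be the set of primes in a reduced residue class,
and let $l\geq10^5/\alpha$ be an integer. For every sufficiently large real
$Q$ there is a set $\cS\subset\cA$ with the following properties.
\begin{itemize}
\item[(i)] The number of primes of $\cS$ up to $x$ is asymptotic to
$x^\alpha/(\alpha\log x)$.
\item[(ii)] The function $(s-\alpha)\zeta_\cS(s)$ is entire of order one,
grows at most polynomially in every vertical strip, and does not vanish for
$\sigma>299\alpha/300$.
\item[(iii)] The function $\xi_\cS(s)=Q^s\,\Gamma(ls/\alpha)\,\zeta_\cS(s)$
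satisfies $\xi_\cS(s)=\xi_\cS(\alpha-s)$.
\end{itemize}
\end{teo}

\noindent{\bf Proof.} We run the construction with $\varepsilon=1$. Fix $Y_0$
so large that Proposition~\ref{newton} applies, that Lemma~\ref{tiny} holds
for all $Y\geq Y_0$, and that $e^{-Y_n}\leq2^{-n-2}$ for all $n$. This choice
does not involve $Q$, and neither does $H_0=(1-w_0)N_0$.

If $Q$ is large, Lemma~\ref{dual} provides $V_0$ satisfying (\ref{free}) such
that $H_0+V_0$ is self-dual. Suppose that $V_0,\dots,V_n$ have been chosen. By
part (ii) of Proposition~\ref{newton}, we may apply Lemma~\ref{tiny} to
$H_{n+1}$, with $Y=Y_n$ and $Y'=Y_{n+1}$. It provides $V_{n+1}$ satisfying
(\ref{free}) such that $H_{n+1}+V_{n+1}$ is self-dual. Thus every $M_n$ is
self-dual, and so is the limit $N=\exp\nu_\cS$. Part (i) is (\ref{count}).

For $\sigma\geq2$, Fubini's theorem and (\ref{euler}) give
\begin{align*}
\int_0^\infty\theta_N(y)\,y^{\lambda s+2}\,\frac{dy}y
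&=Q^s\,\Gamma(\lambda s+2)\,\frac{s-\alpha}{s+1/\lambda}\,\zeta_\cS(s)\\
&=\lambda^2s(s-\alpha)\,\xi_\cS(s)\,.
\end{align*}
We split the integral at $y=1$ and use self-duality. Since
$k=\lambda\alpha+4$, we obtain
$$
\lambda^2s(s-\alpha)\,\xi_\cS(s)=\int_1^\infty\theta_N(y)
\big(y^{\lambda s+2}+y^{\lambda(\alpha-s)+2}\big)\frac{dy}y\,.
$$
As $r(u)\geq r(0)>0$, the function $\theta_N(y)$ decays exponentially when
$y\to\infty$. So the right-hand side is an entire function of order at most
one, and it is invariant under $s\mapsto\alpha-s$. This proves (iii).

Dividing by $\lambda Q^s\Gamma(\lambda s+1)$, we see that
$(s-\alpha)\zeta_\cS(s)$ is entire of order at most one. The order is exactly
one, because the function vanishes at $s=-n/\lambda$ for all $n\geq1$.
Polynomial growth in vertical strips follows from (iii), Stirling's formula
and the Phragm\'en--Lindel\"of principle. The absence of zeros is part (iii)
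of Proposition~\ref{newton}. \hfill$\Box$

\begin{coro}
For a set $\cS$ as in Theorem~\ref{main}, the function
$\zeta_{\cP\setminus\cS}$ is meromorphic in $\C$ and has infinitely many poles.
\end{coro}

\noindent{\bf Proof.} The function $\zeta/\zeta_\cS$ is a quotient of entire
functions of finite order. If it had finitely many poles, it would contradict
Theorem~\ref{rigid}. \hfill$\Box$

\begin{rem}
The bound $l\geq10^5/\alpha$ has not been optimized, and we do not know the
least $l$ for which such a set exists. Nor do we know whether $\cS$ can be
chosen so that all the zeros of $\xi_\cS$ lie on the line $\sigma=\alpha/2$.
\end{rem}

\end{document}
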